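\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Bigabs}[1]{\Bigl\lvert#1\Bigr\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Jet}{\mathcal{J}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

\title[Hardy inequalities for nonelliptic operators]{Hardy inequalities for nonelliptic linear differential operators}
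\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hardy inequality
\[
 \int_{\R^n} \frac{\abs{D^{k-1}u(x)}}{\abs{x}} \dif x \le C \int_{\R^n} \abs{A(D)u}
\]
for homogeneous operators \(A(D)\) of order \(k\) that need not be elliptic. We prove that it confines the characteristic set to finitely many subspaces of codimension two, and that it puts no other restriction on this set. It is also inherited by first order operators attached to the subspaces spanned by characteristic curves. For nondegenerate operators we obtain a necessary and sufficient condition. In every dimension and for every order, this decides the inequality for all operators outside a proper algebraic subset. The obstructions combine Besicovitch sets with Ornstein's non-inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let \(n \ge 2\) and \(k \ge 1\), and let \(V \ne \{0\}\) and \(E\) be finite dimensional Euclidean spaces. Consider a differential operator and its symbol,
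\[
 A(D) = \sum_{\abs{\alpha} = k} A_\alpha \partial^\alpha, \qquad A(\xi) = \sum_{\abs{\alpha} = k} \xi^\alpha A_\alpha, \qquad A_\alpha \in \Lin(V;E).
\]
We ask when there is a constant \(C\) such that every \(u \in C^\infty_c(\R^n;V)\) satisfies the \emph{Hardy inequality}
\begin{equation}\label{hardy}
 \int_{\R^n} \frac{\abs{D^{k-1}u(x)}}{\abs{x}} \dif x \le C \int_{\R^n} \abs{A(D)u}.
\end{equation}

The case \(A(D) = D^k\) is classical. Other cases do not follow from it, because D.\thinspace Ornstein's theorem excludes any nontrivial bound of \(D^k u\) by \(A(D)u\) in \(L^1\) \cite{Ornstein,KK}. The answer is known when \(A(D)\) is \emph{elliptic}, which means that its \emph{characteristic set}
\[
 \Sigma = \bigl\{\xi \in \R^n \setminus \{0\} : \ker A(\xi) \ne \{0\}\bigr\}
\]
is empty. It involves a condition that J.\thinspace Van Schaftingen \cite{VS} found behind the estimates of J.\thinspace Bourgain and H.\thinspace Brezis \cite{BB}: the operator is \emph{canceling} if \(\bigcap_{\xi \ne 0} A(\xi)[V] = \{0\}\).

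\begin{theorem}[Bousquet and Van Schaftingen \cite{BVS}]\label{thmElliptic}
An elliptic operator satisfies \eqref{hardy} if and only if it is canceling.
\end{theorem}

This extends an inequality of V.\thinspace Maz'ya \cite{Mazya,BM}. The elliptic theory has since reached sharp \(L^\infty\) estimates \cite{Raita}, Lorentz spaces \cite{Stolyarov} and stratified groups \cite{VSY}.

Ellipticity is necessary for the Sobolev estimate of \(D^{k-1}u\) in \(L^{n/(n-1)}\), but not for \eqref{hardy}, which holds for \((\partial_1,\partial_2)\) on \(\R^3\). P.\thinspace Bousquet and J.\thinspace Van Schaftingen proved that \eqref{hardy} prevents \(\Sigma \cup \{0\}\) from containing a hyperplane. They treated some direct sums of first order operators and left open the problem of finding necessary and sufficient conditions \cite[\S\S 1, 4, 5]{BVS}. That problem is the subject of this paper.

We first determine which characteristic sets can occur. What matters is the dimension of the linear spans of the pieces of \(\Sigma\), rather than the dimension of \(\Sigma\).

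\begin{theorem}\label{thmSet}
Let \(p \in [1,2)\). If every \(u \in C^\infty_c(\R^n;V)\) satisfies
\begin{equation}\label{hardyp}
 \int_{\R^n} \frac{\abs{D^{k-1}u(x)}^p}{\abs{x}^p} \dif x \le C \int_{\R^n} \abs{A(D)u}^p,
\end{equation}
then \(\Sigma\) is contained in a finite union of linear subspaces of codimension two. Conversely, every real algebraic cone contained in such a union is, after removal of the origin, the characteristic set of an operator that satisfies \eqref{hardyp}.
\end{theorem}

For example, the characteristic set of the scalar operator
\begin{equation}\label{hankel}
 A(D)u = (\partial_i \partial_{j+1}u - \partial_{i+1}\partial_j u)_{1 \le i < j \le n-1}, \qquad n \ge 3,
\end{equation}
is only two-dimensional. It contains the curve \((1,s,\dotsc,s^{n-1})\), so that \eqref{hardyp} fails for all \(p<2\), however large \(n\) is. For \(n \ge 5\) the same operator satisfies \eqref{hardyp} with \(p=2\) (\S\ref{secExamples}).

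The characteristic set alone does not decide \eqref{hardy}. To state the other conditions, let \(W\) be the space of symmetric \((k-1)\)-tensors on \(\R^n\) with values in \(V\). Let \(T(\xi)[v] = \xi^{\otimes(k-1)} \otimes v \in W\) be the symbol of \(D^{k-1}\), and define \(A'(\zeta) \in \Lin(W;E)\) by
\[
 A'(\zeta) T(\xi) = \frac{\mathrm{d}}{\mathrm{d}t}\Big|_{t=0} A(\xi + t\zeta) \qquad \text{for all } \xi,\zeta \in \R^n.
\]

\begin{definition}
A \emph{characteristic arc} is a real analytic map \((\xi,v)\) from an open interval \(J\) to \((\R^n \setminus \{0\}) \times (V \setminus \{0\})\), possibly constant, such that \(A(\xi(s))[v(s)] = 0\). The linear span \(\Pi\) of \(\xi(J)\) is a \emph{characteristic subspace}, and we say that the arc spans \(\Pi\).

Let \(K_\Pi \subseteq W\) be generated by the vectors \(T(\xi(s))[v(s)]\) on all the arcs that span \(\Pi\). Let \(I_\Pi = \sum_{\xi \in \Pi} A(\xi)[V]\), and let \(\pi_\Pi\) be the orthogonal projection of \(E\) onto \(I_\Pi^\perp\). The \emph{reduced operator} \(A_\Pi(D)\) is the first order operator on \(\Pi^\perp\) from \(K_\Pi\) to \(I_\Pi^\perp\) with symbol
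\[
 A_\Pi(\zeta) = \pi_\Pi A'(\zeta)|_{K_\Pi}, \qquad \zeta \in \Pi^\perp.
\]
\end{definition}

There are finitely many maximal characteristic subspaces and they cover \(\Sigma\) (lemma~\ref{lemCover}). Characteristic directions have to be left out of the cancellation condition.

\begin{definition}
The operator \(A(D)\) is \emph{essentially canceling} if some \(A(\xi)\) is one-to-one and
\[
 \bigcap_{\xi \notin \Sigma \cup \{0\}} A(\xi)[V] = \{0\}.
\]
\end{definition}

The next theorem makes no assumption on the operator.

\begin{theorem}\label{thmReduction}
If \(A(D)\) satisfies \eqref{hardy}, then it is essentially canceling. Moreover, every characteristic subspace \(\Pi\) has dimension at most \(n-2\) and, with the same constant \(C\),
\[
 \int_{\Pi^\perp} \frac{\abs{v(z)}}{\abs{z}} \dif z \le C \int_{\Pi^\perp} \abs{A_\Pi(D)v} \qquad \text{for every } v \in C^\infty_c(\Pi^\perp;K_\Pi).
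\]
\end{theorem}

Theorem~\ref{thmReduction} applies in turn to \(A_\Pi(D)\), so all the iterated reductions must be essentially canceling. We prove the converse for the following class.

\begin{definition}\label{defNondegenerate}
The operator \(A(D)\) is \emph{nondegenerate} if no point of \(\Sigma\) lies in two maximal characteristic subspaces and if, for each maximal characteristic subspace \(\Pi\),
\begin{enumerate}[(a)]
\item \(A_\Pi(D)\) is elliptic;
\item there is a smooth map \(M : \Pi \setminus \{0\} \to \Lin(E;W)\) such that the range of \(T(\xi) - M(\xi)A(\xi)\) lies in \(K_\Pi\) for every \(\xi \in \Pi \setminus \{0\}\).
\end{enumerate}
\end{definition}

Elliptic operators are nondegenerate. When \(\dim \Pi = n-2\), condition (a) is necessary for \eqref{hardy}, by theorems~\ref{thmSet} and~\ref{thmReduction}. Condition (b) holds for every scalar operator of order two, for operators of constant rank on \(\Pi\), and for connected simple characteristics (proposition~\ref{propDivision}).

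\begin{theorem}\label{thmMain}
A nondegenerate operator \(A(D)\) satisfies \eqref{hardy} if and only if it is essentially canceling and, for every maximal characteristic subspace \(\Pi\), \(\dim \Pi \le n-2\) and \(A_\Pi(D)\) is canceling.
\end{theorem}

Together, these results decide \eqref{hardy} for almost every operator. When \(n=2\), theorems~\ref{thmElliptic} and~\ref{thmSet} give the full answer. When \(k = \dim V = 1\), the operator is a partial gradient, and \eqref{hardy} holds exactly when it involves at least two independent directions. The other cases are as follows.

\begin{theorem}\label{thmGeneric}
Let \(n \ge 3\), \(k \dim V \ge 2\) and \(d = \dim E - \dim V\). For every operator of order \(k\) on \(\R^n\) from \(V\) to \(E\) whose coefficients lie outside a proper algebraic subset,
\begin{enumerate}[(i)]
\item if \(d \le 0\), then \eqref{hardy} fails;
\item if \(1 \le d \le n-3\), then \eqref{hardy} holds if and only if the operator is elliptic;
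\item if \(d \ge n-2\), then \eqref{hardy} holds.
\end{enumerate}
\end{theorem}

We do not characterize all operators. For degenerate operators, theorems~\ref{thmSet} and~\ref{thmReduction} give necessary conditions, and we do not claim that these are sufficient.

The main step in the proof of necessity is a localization property. If a characteristic arc spans \(\Pi\), then suitable sums of plane wave solutions of \(A(D)\psi=0\) can be cut off to any cube of \(\Pi\) at an arbitrarily small cost in \(L^p\), for \(p<2\). To prove this we apply a planar Besicovitch construction once for each osculating space of the arc. The localized solutions then serve as building blocks for laminates, and the convexity theorem of B.\thinspace Kirchheim and J.\thinspace Kristensen \cite{KK} produces the reduced operator.

The combination of Besicovitch sets and randomization goes back to C.\thinspace Fefferman \cite{Fefferman}; C.\thinspace Kenig and P.\thinspace Tomas applied it to differential operators \cite{KT}. Our lemma~\ref{lemDensity} is a relative of the theorems on prescribed projections \cite{Davies,Falconer,CMT,CFMMT}, and its use of curvature is inspired by an example of P.\thinspace Mattila \cite{Mattila}. The proof of sufficiency builds on the integration by parts of \cite{BM,BVS}. The new difficulty there is that the fundamental solution has singular parts carried by the spaces \(\Pi^\perp\), along which the cancellation holds only up to an error.

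\section{Proof of the Hardy inequality}

We write \(\sigma(D)\) for the Fourier multiplier with symbol \(\sigma\), when \(\sigma\) is not one of the differential operators above. If \(L\) is a one-to-one linear map, we set \(L^\dagger = (L^*L)^{-1}L^*\).

The first lemma is the argument of \cite[lemma 2.2]{BVS}, which does not need ellipticity.

\begin{lemma}\label{lemTest}
If \(A(D)\) is essentially canceling, there exists \(\varphi \in C^\infty_c(B_2;\Lin(E;E))\), equal to \(\id\) on \(B_1\), such that for every \(u \in C^\infty(\R^n;V)\) and \(r>0\),
\[
 \int_{\R^n} \varphi(x/r)[A(D)u(x)] \dif x = 0.
\]
\end{lemma}

\begin{proof}
The homogeneous polynomial
\[
 L(\xi) = \det\bigl(A(\xi)^*A(\xi)\bigr)\id - A(\xi)\adj\bigl(A(\xi)^*A(\xi)\bigr)A(\xi)^* = \sum_{\abs{\alpha}=\ell} \xi^\alpha L_\alpha
\]
satisfies \(L(\xi)A(\xi)=0\), and \(\ker L(\xi) = A(\xi)[V]\) whenever \(A(\xi)\) is one-to-one. Hence \(\bigcap_\alpha \ker L_\alpha = \{0\}\), and \(\sum_\alpha R_\alpha L_\alpha = \id\) for some \(R_\alpha \in \Lin(E;E)\). Let \(P(x) = \sum_\alpha x^\alpha R_\alpha/\alpha!\), take \(\chi \in C^\infty_c(B_2)\) equal to \(1\) on \(B_1\), and set \(\varphi = \sum_\alpha \partial^\alpha(\chi P) L_\alpha\). Then \(\varphi = \id\) on \(B_1\) and
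\[
 \int_{\R^n} \varphi[A(D)u] = (-1)^\ell \int_{\R^n} \chi P[L(D)A(D)u] = 0.
\]
A dilation gives the other values of \(r\).
\end{proof}

Next we estimate multipliers that are singular along a subspace. Let \(Y\) be a Euclidean space of dimension \(m \ge 2\) and let \(\Pi\) be a proper subspace. Write \(\xi = \eta + \zeta\) with \(\eta \in \Pi\) and \(\zeta \in \Pi^\perp\). We denote by \(\Sym_\Pi\) the class of matrix valued symbols \(\sigma\) that are smooth on \(Y \setminus \Pi\), positively homogeneous of degree \(-1\), and satisfy
\begin{equation}\label{symbol}
 \abs{\partial_\eta^\alpha \partial_\zeta^\beta \sigma(\xi)} \le C_{\alpha\beta}\abs{\zeta}^{-\abs{\beta}} \qquad \text{when } 1/2 \le \abs{\xi} \le 2.
\end{equation}
This class contains \(\Sym_{\{0\}}\). It is stable under multiplication by smooth homogeneous functions of degree zero of \(\xi \ne 0\) or of \(\zeta \ne 0\).

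\begin{lemma}\label{lemMultiplier}
Let \(\sigma \in \Sym_\Pi\) and let \(\varphi \in C_c(Y;\Lin(E;E))\) be equal to \(\id\) on \(B_1\). There exists \(C\) such that for every \(a \ge 0\) and \(g \in C^\infty_c(Y;E)\),
\[
 \int_Y \frac{\abs{\sigma(D)g(x)}}{\abs{x}+a} \dif x \le C\int_Y \abs{g} + C \sum_{j \in \Z,\ 2^j \ge a} \Bigabs{\int_Y \varphi(2^{-j}x)[g(x)] \dif x}.
\]
\end{lemma}

\begin{proof}
Choose a smooth \(\beta\) supported in \(\{1/2 \le \abs{\xi} \le 2\}\) with \(\sum_{j \in \Z} \beta(2^j\xi) = 1\) for \(\xi \ne 0\). Let \(\widehat{G} = \beta\sigma\) and \(G_j(x) = 2^{j(1-m)}G(2^{-j}x)\). Since \(\sigma\widehat{g}\) is integrable, \(\sigma(D)g = \sum_j G_j * g\).

Let \(c = \dim \Pi^\perp\) and write \(x = x'+x'' \in \Pi \oplus \Pi^\perp\). Cut \(\beta\sigma\) smoothly into pieces on which \(\abs{\zeta} \simeq 2^{-\nu}\). By \eqref{symbol}, the kernel of such a piece and its gradient are at most \(C_N 2^{-\nu c}(1+\abs{x'})^{-N}(1+2^{-\nu}\abs{x''})^{-N}\) for every \(N\). Summing over \(\nu\), we get
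\[
 \abs{G(x)} + \abs{DG(x)} \le C(1+\abs{x'})^{-m}(1+\abs{x''})^{-c}.
\]
Thus \(G\) and \(DG\) belong to \(L^q\) for all \(q \in (1,\infty]\), and \(\abs{G(x)} \le C/(1+\abs{x})\).

We claim that
\begin{equation}\label{decay}
 \int_Y \frac{\abs{G(x-y)}}{\abs{x}+a} \dif x \le C(1+\abs{y}+a)^{-\frac{1}{2m}}.
\end{equation}
By H\"older's inequality with the weight in \(L^{2m}\), the set \(\{\abs{x}+a \ge \rho\}\) contributes at most \(C\rho^{-1/2}\). Its complement is empty if \(\rho \le a\), and always contributes at most \(C\rho^{m-1}\sup_{B_\rho}\abs{G(\cdot-y)}\). The choices \(\rho = 1\), \(\rho = a\) and, when \(\abs{y} \ge 4\), \(\rho = \abs{y}^{1/m}\) prove \eqref{decay}.

The choice \(\rho=1\) also bounds \(\int_Y \abs{DG(x-y)}/\abs{x} \dif x\) uniformly in \(y\). Using this for \(\abs{y} < 1\) and \eqref{decay} for \(\abs{y} \ge 1\), we obtain
\begin{equation}\label{difference}
 \int_Y \frac{\abs{G(x-y) - G(x)\varphi(y)}}{\abs{x}} \dif x \le C \min\bigl(\abs{y},\abs{y}^{-\frac{1}{2m}}\bigr).
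\end{equation}

If \(2^j < a\), then \eqref{decay} and scaling show that \(G_j * g\) contributes at most \(C(2^j/a)^{1/(2m)}\norm{g}_{L^1}\) to the integral in the statement. These bounds add up to \(C\norm{g}_{L^1}\). If \(2^j \ge a\), we write
\begin{multline*}
 G_j * g(x) = G_j(x)\int_Y \varphi(2^{-j}y)[g(y)] \dif y \\
 + \int_Y \bigl(G_j(x-y) - G_j(x)\varphi(2^{-j}y)\bigr)[g(y)] \dif y.
\end{multline*}
By \eqref{decay}, the first terms give the sum in the statement. By \eqref{difference}, the second terms give at most \(C\norm{g}_{L^1}\), because \(\sum_j \min(2^{-j}\abs{y},(2^{-j}\abs{y})^{-1/(2m)})\) is bounded uniformly in \(y\).
\end{proof}

The last lemma replaces the Green function of the elliptic case.

\begin{lemma}\label{lemGreen}
Let \(A(D)\) be nondegenerate, with proper maximal characteristic subspaces \(\Pi_1,\dotsc,\Pi_r\). Set \(\Sym = \Sym_{\{0\}} + \sum_i \Sym_{\Pi_i}\), \(\pi_i = \pi_{\Pi_i}\) and \(H_i = A_{\Pi_i}(\zeta^i)^\dagger\), where \(\zeta^i\) is the projection of \(\xi\) on \(\Pi_i^\perp\), with orthonormal coordinates \(\zeta^i_l\). There exist \(\sigma,\tau_{il} \in \Sym\) and bounded symbols \(\kappa_i\) with values in \(\Lin(W;K_{\Pi_i})\) such that, for almost every \(\xi\),
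\begin{align}
 T(\xi) &= \Bigl(\sigma(\xi) + \sum_i H_i\pi_i\Bigr)A(\xi), \label{green}\\
 \pi_i A(\xi) &= A_{\Pi_i}(\zeta^i)\kappa_i(\xi)T(\xi) + \sum_l \zeta^i_l\, \tau_{il}(\xi)A(\xi). \label{slice}
\end{align}
\end{lemma}

\begin{proof}
We first work near one subspace and drop the index \(i\). Let \(P\) be the orthogonal projection onto \(K_\Pi\) and \(P^\perp = \id - P\). Define \(\Lambda_t \in \Lin(W;W)\) by \(\Lambda_t T(\eta+\zeta) = T(\eta+t\zeta)\); it is the identity on \(K_\Pi\). Since \(\pi A(\eta) = 0\), the map \(B(\zeta) = \int_0^1 \pi A'(\zeta)\Lambda_t \dif t\), which is linear in \(\zeta\), satisfies
\begin{equation}\label{factor}
 \pi A(\xi) = B(\zeta)T(\xi), \qquad B(\zeta)|_{K_\Pi} = A_\Pi(\zeta).
\end{equation}
The symbol \(N = \id - HB\) depends only on \(\zeta\), is homogeneous of degree zero and vanishes on \(K_\Pi\). Therefore
\begin{equation}\label{local}
 T = H\pi A + NP^\perp T.
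\end{equation}

By condition (b), \(P^\perp T(\eta) = M(\eta)A(\eta)\) for a smooth \(M\), which we may take homogeneous of degree \(-1\). For \(\eta \ne 0\), set
\[
 L(\xi) = \bigl(P^\perp T(\xi) - M(\eta)A(\xi)\bigr)T(\xi)^\dagger.
\]
This symbol is smooth, homogeneous of degree zero, and vanishes when \(\zeta=0\). By \eqref{local},
\[
 P^\perp T = MA + LT = (M + LH\pi)A + LNP^\perp T.
\]
In a narrow cone \(\Gamma = \{\abs{\zeta} < \delta\abs{\eta}\}\) we have \(\norm{LN} \le 1/2\). Hence, in \(\Gamma \setminus \Pi\),
\begin{equation}\label{inverse}
 P^\perp T = \tau A, \qquad \tau = (\id - LN)^{-1}(M + LH\pi).
\end{equation}
Since \(L = \sum_l \zeta_l L_l\) with smooth \(L_l\), the symbols \(LH\) and \(\tau\) satisfy \eqref{symbol} in \(\Gamma\).

Let \(\chi\) be smooth and homogeneous of degree zero on \(\R^n \setminus \{0\}\), supported in \(\Gamma\) and equal to \(1\) near \(\Pi \setminus \{0\}\). By \eqref{factor} and \eqref{inverse},
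\[
 \pi A = A_\Pi(\zeta)\chi PT + B(\zeta)\chi\tau A + \sum_l \zeta_l \frac{(1-\chi)\zeta_l}{\abs{\zeta}^2}\pi A,
\]
which has the form \eqref{slice}.

It remains to factor \(R = T - \sum_i H_i\pi_i A\) through \(A\). A point of \(\Sigma\) lies in exactly one \(\Pi_i\). Near that point, \eqref{local} and \eqref{inverse} give
\[
 R = \Bigl(N_i\tau_i - \sum_{j \ne i} H_j\pi_j\Bigr)A,
\]
and \(H_j\) is smooth there for \(j \ne i\). Near a point outside \(\Sigma \cup \{0\}\), the symbol \(A^\dagger\) is smooth and \eqref{factor} gives
\[
 R = \Bigl(\id - \sum_i H_iB_i\Bigr)TA^\dagger A.
\]
Here \(H_iB_i\) is a smooth homogeneous function of degree zero of \(\zeta^i \ne 0\). A finite partition of unity on the unit sphere now yields \(\sigma \in \Sym\).
\end{proof}

We can now prove the sufficiency part of theorem~\ref{thmMain}.

\begin{proposition}\label{propSufficient}
Let \(A(D)\) be nondegenerate and essentially canceling. If \(\dim \Pi \le n-2\) and \(A_\Pi(D)\) is canceling for every maximal characteristic subspace \(\Pi\), then \eqref{hardy} holds.
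\end{proposition}

\begin{proof}
Let \(f = A(D)u\). Lemmas~\ref{lemTest} and~\ref{lemMultiplier}, with \(Y = \R^n\) and \(a=0\), show that for each \(\sigma \in \Sym\),
\begin{equation}\label{regular}
 \int_{\R^n} \frac{\abs{\sigma(D)f(x)}}{\abs{x}} \dif x \le C_\sigma \int_{\R^n} \abs{f}.
\end{equation}
By \eqref{green}, it remains to estimate \(H_i(D)\pi_i f\). We drop the index \(i\) and write \(x = (y,z) \in \Pi \times \Pi^\perp\). The multiplier \(H(D)\) acts only in \(z\). By \eqref{slice},
\[
 \pi f = A_\Pi(D_z)v + \sum_l \partial_{z_l}h_l,
\]
where \(v\) and \(h\) are smooth and \(h_l\) is a fixed multiple of \(\tau_l(D)f\). Let \(\varphi\) be given by lemma~\ref{lemTest} for \(A_\Pi(D)\). For every \(y\) and \(j\),
\[
 \Bigabs{\int_{\Pi^\perp} \varphi(2^{-j}z)[\pi f(y,z)] \dif z} \le C2^{-j}\int_{\abs{z} \le 2^{j+1}} \abs{h(y,z)} \dif z.
\]
The sum of \(2^{-j}\) over \(2^j \ge \max(\abs{y},\abs{z}/2)\) is at most \(C/(\abs{y}+\abs{z})\). Lemma~\ref{lemMultiplier}, with \(Y = \Pi^\perp\) and \(a = \abs{y}\), therefore gives
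\[
 \int_{\Pi^\perp} \frac{\abs{H(D)\pi f(y,z)}}{\abs{y}+\abs{z}} \dif z \le C\int_{\Pi^\perp} \abs{f(y,z)} \dif z + C\int_{\Pi^\perp} \frac{\abs{h(y,z)}}{\abs{y}+\abs{z}} \dif z.
\]
We integrate in \(y\) and bound the last term by \eqref{regular}.
\end{proof}

\section{Necessity of the cancellation condition}

As in the elliptic case \cite[\S 3]{BVS}, we test the inequality on approximate fundamental solutions. We must remove the characteristic frequencies at a bounded cost in \(L^1\). The assumption on \(\Sigma\) that allows this will be supplied by theorem~\ref{thmSet}.

\begin{proposition}\label{propCanceling}
If \(\Sigma\) is contained in finitely many proper subspaces and \eqref{hardy} holds, then \(A(D)\) is essentially canceling.
\end{proposition}

\begin{proof}
Let \(\Pi_1,\dotsc,\Pi_r\) be these subspaces, with \(r \ge 1\), and let \(P_i\) be the orthogonal projection onto \(\Pi_i^\perp\). Suppose that \(e \ne 0\) belongs to \(A(\xi)[V]\) for all \(\xi \notin \Sigma \cup \{0\}\). Take \(\theta \in C^\infty_c(\R^n)\) equal to \(1\) near \(0\), and define Schwartz functions by
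\[
 \widehat{\rho_\lambda}(\xi) = \theta(\xi/\lambda)\prod_{j=1}^r \bigl(1-\theta(\lambda P_j\xi)\bigr), \qquad \widehat{u_\lambda}(\xi) = i^{-k}\widehat{\rho_\lambda}(\xi)A(\xi)^\dagger[e].
\]
Then \(A(D)u_\lambda = \rho_\lambda e\). Each factor of \(\widehat{\rho_\lambda}\) is the Fourier transform of a measure whose total variation does not depend on \(\lambda\), so \(\rho_\lambda\) is bounded in \(L^1\). Up to a change of constant, \eqref{hardy} extends to complex Schwartz functions. Hence \(\int \abs{D^{k-1}u_\lambda}/\abs{x} \dif x\) is bounded in \(\lambda\).

Outside \(\bigcup_j \Pi_j\), the function \(\sigma(\xi) = T(\xi)A(\xi)^\dagger[e]\) is smooth, nonzero and homogeneous of degree \(-1\). Choose \(\psi\) such that \(\widehat{\psi}\) is smooth and compactly supported in this set and \(c = \int \sigma \cdot \overline{\widehat{\psi}} \ne 0\). The function \(\Psi_N(x) = \sum_{j=1}^N 2^j\psi(2^jx)\) satisfies \(\abs{\Psi_N(x)} \le C/\abs{x}\) uniformly in \(N\). For large \(\lambda\), we have \(\widehat{\rho_\lambda} = 1\) on \(\supp \widehat{\Psi_N}\). By Plancherel's identity and homogeneity,
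\[
 N\abs{c} = (2\pi)^n \Bigabs{\int_{\R^n} D^{k-1}u_\lambda \cdot \overline{\Psi_N}} \le C'.
\]
This is impossible for large \(N\).
\end{proof}

\section{Necessity of the conditions on the characteristic subspaces}

\subsection{Approximation by nonnegative plane waves}

In this subsection \(q \in (0,1)\), and \(L^q\) carries the metric \(\int \abs{f-g}^q\). We start in the plane, with a variant of the family of lines used by U.\thinspace Keich \cite{Keich}.

\begin{lemma}\label{lemPlane}
Let \(R,\varepsilon > 0\) and let \(G : \R \to [0,\infty)\) be continuous. There exist finitely many \(c_i \in \R\) and continuous \(1\)-periodic functions \(f_i \ge 0\) such that
\[
 \int_{-R}^R \int_0^1 \Bigabs{\sum_i f_i(\theta + c_it) - G(t)}^q \dif\theta \dif t \le \varepsilon.
\]
\end{lemma}

\begin{proof}
The functions \(G\) that admit such approximations for all \(R\) and \(\varepsilon\) form a convex cone. This cone is closed in \(L^q_{\mathrm{loc}}\) and invariant under affine changes of \(t\). It is thus enough to approximate \(\mathbf{1}_{(0,1)}\).

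Let \(B>0\) and \(N \ge 1\). For \(a \in \{0,1\}^N\), define the affine function
\[
 \ell_a(t) = \sum_{j=1}^N a_j2^{-j}(1-b_jt), \qquad b_j = -B + \frac{(B+1)j}{N}.
\]
Let \(f\) be continuous and \(1\)-periodic, supported in \([0,2^{-N}]+\Z\), with \(0 \le f \le 2\) and \(\int_0^1 f = 2^{-N}\). Set \(F_N(\theta,t) = \sum_a f(\theta - \ell_a(t))\). Then \(\int_0^1 F_N(\theta,t) \dif\theta = 1\) for every \(t\).

Suppose first that \(0<t<1\). The numbers \(1-b_jt\) decrease with \(j\) and lie in \([1-t,B+1]\). If \(j\) is the first index at which \(a\) and \(a'\) differ, then
\[
 \abs{\ell_a(t)-\ell_{a'}(t)} \ge (1-b_jt)\Bigl(2^{-j} - \sum_{j<i\le N}2^{-i}\Bigr) \ge (1-t)2^{-N}.
\]
Since also \(0 \le \ell_a(t) \le B+1\), we have \(F_N(\cdot,t) \le C(B,t)\) uniformly in \(N\).

Suppose next that \(t>1\) or \(t<-1/B\), so that \(1/t \in (-B,1)\). Choose \(j_0\) with \(\abs{b_{j_0}-1/t} \le (B+1)/N\). Then \(N-j_0 \to \infty\) as \(N \to \infty\), and
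\[
 \sum_{j>j_0} 2^{-j}\abs{1-b_jt} \le \frac{\abs{t}(B+1)}{N}\sum_{j>j_0}2^{-j}(j-j_0+1) \le \frac{3\abs{t}(B+1)}{N}2^{-j_0}.
\]
We group the vectors \(a\) according to their first \(j_0\) entries. This shows that the support of \(F_N(\cdot,t)\) in a period has measure
\[
 m_N(t) \le 6\abs{t}(B+1)/N + 2^{j_0-N} \longrightarrow 0.
\]

Now let \(\theta_1,\dotsc,\theta_M\) be independent and uniformly distributed in \([0,1]\), and put
\[
 e(t) = \Exp\int_0^1 \Bigabs{\frac1M\sum_{i=1}^M F_N(\theta+\theta_i,t) - \mathbf{1}_{(0,1)}(t)}^q \dif\theta.
\]
We always have \(e(t) \le 2\). In the first range of \(t\), a computation of the variance gives \(e(t) \le (C(B,t)/M)^{q/2}\). In the second range, H\"older's inequality gives \(e(t) \le (Mm_N(t))^{1-q}\). By dominated convergence,
\[
 \limsup_{M\to\infty}\limsup_{N\to\infty}\int_{-R}^R e(t)\dif t \le 2/B.
\]
We take \(B\), \(M\) and \(N\) large, in this order, and select a realization of \(\theta_1,\dotsc,\theta_M\).
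\end{proof}

\begin{lemma}\label{lemDensity}
Let \(\xi : J \to \Pi\) be a real analytic map whose image spans \(\Pi\), and let \(Q \subset \Pi\) be a cube. Every nonnegative continuous function on \(\overline{Q}\) is a limit in \(L^q(Q)\) of finite sums
\[
 \sum_i h_i\bigl(\xi(s_i)\cdot y\bigr)^2, \qquad s_i \in J, \quad h_i \in C^\infty(\R), \quad h_i>0.
\]
\end{lemma}

\begin{proof}
The closure \(\mathcal{M}\) of these sums is a convex cone. We prove by induction on \(j\) that, for every \(s \in J\) and every continuous \(H : \R^{j+1} \to [0,\infty)\), it contains
\[
 H_s(y) = H\bigl(\xi(s)\cdot y,\dotsc,\xi^{(j)}(s)\cdot y\bigr).
\]
This suffices, because by analyticity the derivatives of \(\xi\) at any point span \(\Pi\). The case \(j=0\) follows by uniform approximation.

Assume the statement for \(j\), fix \(s\) and let \(\omega = \xi^{(j+1)}(s)\). We may assume that \(\omega \ne 0\). By a partition of unity in the last variable, it is enough to show that \(H_s(y)G(\omega\cdot y)\) belongs to \(\mathcal{M}\) for every continuous \(G \ge 0\).

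Take \(c_i\) and \(f_i\) from lemma~\ref{lemPlane}, with \(R = \sup_Q \abs{\omega\cdot y}\). For large \(\lambda\), the points \(s_i = s+c_i/\lambda\) lie in \(J\). By the induction hypothesis,
\[
 \Phi_{\lambda,\theta}(y) = \sum_i H_{s_i}(y)\, f_i\bigl(\theta + \lambda\xi^{(j)}(s_i)\cdot y\bigr)
\]
belongs to \(\mathcal{M}\) for every \(\theta\). By Taylor's formula, as \(\lambda\to\infty\),
\[
 \Phi_{\lambda,\theta}(y) = H_s(y)\sum_i f_i\bigl(\theta + \lambda\xi^{(j)}(s)\cdot y + c_i\,\omega\cdot y\bigr) + o(1),
\]
uniformly in \(\theta\) and \(y \in Q\). The shift \(\lambda\xi^{(j)}(s)\cdot y\) is the same for all \(i\), so it disappears when we integrate in \(\theta\) over a period. The image of the Lebesgue measure on \(Q\) under \(y \mapsto \omega\cdot y\) has a bounded density. Hence
\[
 \limsup_{\lambda\to\infty}\int_0^1\int_Q \abs{\Phi_{\lambda,\theta}(y) - H_s(y)G(\omega\cdot y)}^q \dif y\dif\theta \le C\varepsilon,
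\]
with \(C\) independent of \(\varepsilon\). A suitable choice of \(\lambda\) and \(\theta\) completes the induction.
\end{proof}

\subsection{Localized oscillations}

Fix a characteristic subspace \(\Pi\) and write \(x = (y,z) \in \Pi\times\Pi^\perp\). We regard functions on \(\Pi\) as functions on \(\R^n\) that do not depend on \(z\), and set
\[
 \Jet\phi = \bigl(D^{k-1}\phi, A(D)\phi\bigr).
\]
Let \(\mathcal{D}_\Pi \subseteq W\times E\) consist of the real multiples of two kinds of vectors: the vectors \((T(\xi(s))[v(s)],0)\) on arcs that span \(\Pi\), and the vectors \((0,A(\xi)[v])\) with \(\xi\in\Pi\) and \(v\in V\). This cone spans \(K_\Pi\times I_\Pi\).

\begin{lemma}\label{lemOscillation}
Let \(p\in[1,2)\), \(Z\in\mathcal{D}_\Pi\) and \(\varepsilon>0\), and let \(Q\subset\Pi\) be an open cube. There exist a random \(\phi\in C^\infty_c(Q;V)\) and a random function \(\gamma\) on \(Q\) such that \(\gamma(y)\) is a standard normal variable for every \(y\) and
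\[
 \Exp\int_Q \abs{\Jet\phi - \gamma Z}^p \le \varepsilon.
\]
\end{lemma}

\begin{proof}
Let \(\delta \in (0,1)\). Choose \(S_0,\chi\in C^\infty_c(Q;[0,1])\) such that \(\int_Q\abs{S_0-1}^p\le\delta\) and \(\chi=1\) near \(\supp S_0\). Let \(\Gamma_i(t) = \gamma_i\cos t+\gamma_i'\sin t\), with independent standard normal coefficients. Every derivative of \(\Gamma_i\) at a fixed point is a standard normal variable.

If \(Z = (0,A(\xi)[v])\), take \(\phi(y) = \lambda^{-k}\chi(y)\Gamma_1(\lambda\xi\cdot y)v\) and \(\gamma(y) = \Gamma_1^{(k)}(\lambda\xi\cdot y)\). Then \(\Jet\phi = \chi\gamma Z + O(1/\lambda)\). Here and below, remainders are measured in the \(L^p\) norm of the probability space, uniformly in \(y\). It suffices to take \(\delta\) small and \(\lambda\) large.

Let now \(Z = (w(s_0),0)\), where \(w(s) = T(\xi(s))[v(s)]\). Restrict the arc to an interval on which \(\abs{w-w(s_0)}\le\delta\); by analyticity it still spans \(\Pi\). Given \(\delta' \in (0,1)\), lemma~\ref{lemDensity} with \(q=p/2\) provides
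\[
 S(y) = \Bigl(\sum_i h_i(\xi(s_i)\cdot y)^2\Bigr)^{1/2} \quad\text{with}\quad \int_Q\abs{S-S_0}^p \le \int_Q\abs{S^2-S_0^2}^{p/2}\le\delta'.
\]
Define
\[
 \psi(y) = \lambda^{1-k}\sum_i h_i(\xi(s_i)\cdot y)\,\Gamma_i(\lambda\xi(s_i)\cdot y)\,v(s_i), \qquad \phi=\chi\psi.
\]
Each term of \(\psi\) is a characteristic plane wave, so \(A(D)\psi=0\). For fixed \(y\), the variables \(g_i = \Gamma_i^{(k-1)}(\lambda\xi(s_i)\cdot y)\) are independent and standard normal. Hence \(\gamma = S^{-1}\sum_i h_ig_i\) is standard normal. With \(X = \sum_i h_ig_iw(s_i)\), the Leibniz rule gives
\[
 D^{k-1}\phi = \chi X + O(1/\lambda), \qquad A(D)\phi = A'(\nabla\chi)[X]+O(1/\lambda).
\]
By independence, \(\Exp\abs{X - S\gamma w(s_0)}^2\le\delta^2S^2\). Moreover, \(\chi S_0=S_0\) and \(S_0\nabla\chi=0\). It follows that
\[
 \Exp\abs{\Jet\phi-\gamma Z}^p \le C\Bigl(\delta^pS^p + \abs{S_0-1}^p + (1+\abs{\nabla\chi}^p)\abs{S-S_0}^p\Bigr) + O(\lambda^{-p}),
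\]
where \(C\) depends only on \(A\) and \(Z\). We choose \(\delta\), then \(\delta'\), then \(\lambda\).
\end{proof}

We shall apply the Hardy inequality to finite sums \(U(y,z) = \sum_a g_a(z)\phi_a(y)\), where \(g_a\in C^\infty_c(\Pi^\perp)\) and the \(\phi_a\) are supported in \(B_\rho\cap\Pi\), with \(\rho\le1\). By the Leibniz rule,
\begin{equation}\label{leibniz}
\begin{split}
 D^{k-1}U &= \sum_a g_aD^{k-1}\phi_a + R_1,\\
 A(D)U &= \sum_a \bigl(g_aA(D)\phi_a + A'(\nabla g_a)[D^{k-1}\phi_a]\bigr) + R_2.
\end{split}
\end{equation}
The remainders involve only derivatives of the \(\phi_a\) of order at most \(k-2\). The Poincar\'e inequality thus gives, with \(C_g\) independent of \(\rho\) and of the \(\phi_a\),
\begin{equation}\label{remainder}
 \norm{R_1}_{L^p}+\norm{R_2}_{L^p} \le C_g\,\rho\sum_a\norm{D^{k-1}\phi_a}_{L^p(\Pi)}.
\end{equation}

\subsection{Condition on the characteristic set}

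\begin{lemma}\label{lemCover}
There are finitely many maximal characteristic subspaces, and their union contains \(\Sigma\).
\end{lemma}

\begin{proof}
The set \(\{(\xi,v) : \xi\ne0,\ v\ne0,\ A(\xi)[v]=0\}\) is semialgebraic. It is therefore a finite union of analytic submanifolds, each analytically diffeomorphic to some \(\R^l\) \cite[proposition 2.9.10]{BCR}. In each piece, choose finitely many points whose \(\xi\)-components have the same span as those of the whole piece. A polynomial curve in \(\R^l\) through these points gives a characteristic arc with this span. Thus finitely many characteristic subspaces cover \(\Sigma\). By analyticity, the \(\xi\)-component of any characteristic arc lies in one of them.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmSet}]
Assume \eqref{hardyp}. By lemma~\ref{lemCover}, it suffices to show that every characteristic subspace \(\Pi\) has codimension at least two. Let \(\rho\in(0,1)\). Apply lemma~\ref{lemOscillation} to a cube in \(B_\rho\cap\Pi\) and to some \(Z=(w,0)\ne0\). If \(\varepsilon\) is small, a multiple of some realization \(\phi\) satisfies
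\[
 \norm{D^{k-1}\phi}_{L^p(\Pi)}=1, \qquad \norm{A(D)\phi}_{L^p(\Pi)}\le\rho.
\]
We insert \(U = g(z)\phi(y)\) in \eqref{hardyp}. If \(\rho\le r\), then \(\abs{x}\le\abs{z}+r\) on the support of \(U\). Using \eqref{leibniz} and \eqref{remainder} and letting \(\rho\to0\), we obtain
\[
 \int_{\Pi^\perp}\frac{\abs{g(z)}^p}{(\abs{z}+r)^p}\dif z \le C'\int_{\Pi^\perp}\abs{\nabla g}^p \qquad\text{for every } r>0.
\]
If \(\Pi^\perp=\{0\}\) and \(g=1\), this reads \(r^{-p}\le0\). If \(\dim\Pi^\perp=1\) and \(g(0)\ne0\), the left-hand side diverges as \(r\to0\). Hence \(\dim\Pi^\perp\ge2\).

Conversely, a real algebraic cone is the zero set of a single homogeneous polynomial \(P\) of some degree \(k\ge1\). Suppose that it is covered by subspaces \(\Pi_1,\dotsc,\Pi_r\) of codimension two. For \(u=(u_1,\dotsc,u_r)\), set
\[
 A(D)u = \bigl(P(D)u_i,\ \nabla_{\Pi_i^\perp}D^{k-1}u_i\bigr)_{1\le i\le r}.
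\]
The characteristic set is \(\{P=0\}\setminus\{0\}\). The classical Hardy inequality in the plane, which holds for \(p<2\), and Fubini's theorem give \eqref{hardyp}.
\end{proof}

\subsection{Dimension reduction}

We use the following result of Kirchheim and Kristensen \cite[theorem 1.1]{KK}. Let \(\mathcal{D}\) be a spanning subset of a finite dimensional space, stable under multiplication by real numbers. Let \(F\) be a real function on this space that is positively homogeneous of degree one and convex on every line with direction in \(\mathcal{D}\). Then for each \(Z\in\mathcal{D}\) there is a linear function \(l\le F\) with \(l(Z)=F(Z)\). In particular, if \(F\) is even, then \(F\ge\abs{l}\ge0\).

The next proposition is a form of Ornstein's non-inequality along characteristic arcs. We apply \(\Jet\) to tuples componentwise.

\begin{proposition}\label{propOrnstein}
Let \(\Omega\) be an open ball in a characteristic subspace \(\Pi\). Let \(F:(W\times E)^N\to\R\) be Lipschitz continuous, with \(F(tX)=\abs{t}F(X)\) for \(t\in\R\). If
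\begin{equation}\label{positive}
 \int_\Omega F(\Jet\phi)\ge0 \qquad\text{for every }\phi\in C^\infty_c(\Omega;V^N),
\end{equation}
then \(F\ge0\) on \((K_\Pi\times I_\Pi)^N\).
\end{proposition}

\begin{proof}
Let \(\mathcal{D}\) be the set of tuples with one entry in \(\mathcal{D}_\Pi\) and all other entries zero. It spans \((K_\Pi\times I_\Pi)^N\). With \(\gamma\) a standard normal variable, define
\[
 \mathcal{R}F(X) = \inf_{Z\in\mathcal{D}}\Exp F(X+\gamma Z) \le F(X).
\]
Lemma~\ref{lemOscillation} with \(p=1\) and \eqref{positive} show that \(\Exp F(\gamma Z)\ge0\) for \(Z\in\mathcal{D}\). Hence \(\mathcal{R}F(0)=0\). It follows that \(\mathcal{R}F\) is finite, and it inherits the Lipschitz bound and the homogeneity of \(F\).

We claim that \(\mathcal{R}F\) satisfies \eqref{positive}. Given \(\phi\) and \(\varepsilon>0\), cover \(\supp\phi\), up to a null set, by finitely many disjoint open cubes \(Q_i\subset\Omega\) on which \(\Jet\phi\) is within \(\varepsilon\) of a constant \(X_i\). Choose \(Z_i\in\mathcal{D}\) with \(\Exp F(X_i+\gamma Z_i)\le\mathcal{R}F(X_i)+\varepsilon\). Let \(\phi_i \in C^\infty_c(Q_i;V^N)\) be given by lemma~\ref{lemOscillation} for \(Z_i\), with error \(\varepsilon\abs{Q_i}\). Then
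\[
\begin{split}
 0 \le \Exp\int_\Omega F\Bigl(\Jet\phi+\sum_i\Jet\phi_i\Bigr) &\le \sum_i\abs{Q_i}\,\Exp F(X_i+\gamma Z_i)+C\varepsilon\\
 &\le \int_\Omega\mathcal{R}F(\Jet\phi)+C'\varepsilon,
\end{split}
\]
which proves the claim.

We can therefore iterate. The functions \(\mathcal{R}^jF\) decrease to a function \(F_\infty\le F\) that is Lipschitz continuous, even and positively homogeneous of degree one. For \(Z\in\mathcal{D}\) and any \(X\), the function \(f(t)=F_\infty(X+tZ)\) satisfies \(f(t)\le\Exp f(t+s\gamma)\) for all \(s\) and \(t\). Dividing the difference by \(s^2\) and letting \(s\to0\), we find that \(f''\ge0\) in the sense of distributions. Thus \(F_\infty\) is convex in the directions of \(\mathcal{D}\). By the theorem of Kirchheim and Kristensen, it is nonnegative on their span.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmReduction}]
The bound on \(\dim\Pi\) was obtained in the proof of theorem~\ref{thmSet}. That theorem and proposition~\ref{propCanceling} show that \(A(D)\) is essentially canceling.

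Let \(v\in C^\infty_c(\Pi^\perp;K_\Pi)\). The function \(h=(\pi_\Pi-\id)A'(D)v\) takes its values in \(I_\Pi\), and \(h+A'(D)v=A_\Pi(D)v\). Choose a basis \(X^0=(X^0_a)_{1\le a\le N}\) of \(K_\Pi\times I_\Pi\) and write \((v,h)=\sum_a g_aX^0_a\). For \(r,\varepsilon>0\) and \(X=(w_a,e_a)_a\in(W\times E)^N\), define
\[
 F(X) = C\int_{\Pi^\perp}\Bigabs{\sum_a \bigl(g_ae_a+A'(\nabla g_a)[w_a]\bigr)} - \int_{\Pi^\perp}\frac{\abs{\sum_a g_a(z)w_a}}{\abs{z}+r}\dif z + \varepsilon\abs{X},
\]
where \(C\) is the constant in \eqref{hardy}.

Apply \eqref{hardy} to \(U=\sum_a g_a(z)\phi_a(y)\), where \(\phi\) is supported in \(\Omega=B_\rho\cap\Pi\) and \(\rho\le\min(r,1)\). By \eqref{leibniz} and \eqref{remainder},
\[
 \int_\Omega F(\Jet\phi)\ge(\varepsilon-C_{g,r}\,\rho)\int_\Omega\abs{\Jet\phi}.
\]
For small \(\rho\), proposition~\ref{propOrnstein} applies and gives \(F(X^0)\ge0\), that is,
\[
 \int_{\Pi^\perp}\frac{\abs{v(z)}}{\abs{z}+r}\dif z \le C\int_{\Pi^\perp}\abs{A_\Pi(D)v}+\varepsilon\abs{X^0}.
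\]
We let \(\varepsilon\to0\) and \(r\to0\).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmMain}]
Sufficiency is proposition~\ref{propSufficient}. For necessity, apply theorem~\ref{thmReduction} to \(A(D)\) and then to each \(A_\Pi(D)\).
\end{proof}

\section{Hardy inequalities for families of operators}

\subsection{Generic operators}

We use Bertini's theorem in the following form \cite[II.8.18, III.7.9]{Hartshorne}. On a smooth irreducible complex projective variety, general sections of a very ample line bundle vanish transversally. Their common zero set is empty if their number exceeds the dimension, and is irreducible if it has positive dimension. A proper algebraic subset of the space of complex coefficients meets the real coefficients in a proper algebraic subset, so the theorem applies to general real operators.

\begin{proof}[Proof of theorem~\ref{thmGeneric}]
If \(d\le0\), no operator is essentially canceling, and theorem~\ref{thmReduction} gives (i). Assume that \(d\ge1\). The components of \(A(\xi)[v]\) are arbitrary real sections of the very ample bundle \(\mathcal{O}(k,1)\) on \(X=\mathbf{P}(\C^n)\times\mathbf{P}(V\otimes\C)\). For general \(A\), their zero set \(\mathcal{Z}\) is a transversal intersection of dimension \(n-2-d\).

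We first check that a general operator is essentially canceling. The same count for the restriction of \(A\) to the first two variables shows that \(A(\xi)\) is one-to-one for every \(\xi\in\C^2\setminus\{0\}\). Suppose that \(e\in A(\xi)[V]\) for all \(\xi\in\R^2\setminus\{0\}\). This is expressed by the vanishing of minors, so it persists for complex \(\xi\). The solution of \(A(\xi)[v(\xi)]=e\) is then holomorphic on \(\C^2\setminus\{0\}\) and homogeneous of degree \(-k\). By Hartogs' theorem it vanishes, and \(e=0\).

By theorem~\ref{thmElliptic}, a general operator thus satisfies \eqref{hardy} whenever it is elliptic. This is always the case if \(d\ge n-1\), since \(\mathcal{Z}\) is then empty.

Let \(d=n-2\). Then \(\mathcal{Z}\) is finite. The characteristic subspaces are finitely many lines \(\Pi=\R\xi\), and on each of them \(\ker A(\xi)\) is a line \(\R v\). Condition (b) of definition~\ref{defNondegenerate} holds with \(M(\xi)\) equal to \(T(\xi)\) composed with a generalized inverse of \(A(\xi)\). Transversality means that
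\[
 \zeta\in\Pi^\perp\longmapsto\pi_\Pi A'(\zeta)T(\xi)[v]\in I_\Pi^\perp
\]
is onto. Both spaces have dimension \(n-1\), so this map is an isomorphism. Thus \(A_\Pi(D)\) is equivalent to the gradient in \(n-1\ge2\) variables, which is elliptic and canceling. Theorem~\ref{thmMain} completes the proof of (iii).

Finally, let \(1\le d\le n-3\), and suppose that \(A(D)\) satisfies \eqref{hardy} and is not elliptic. The variety \(\mathcal{Z}\) is smooth, irreducible and has a real point, so its real points are Zariski dense. By theorem~\ref{thmSet}, a product of nonzero linear forms in \(\xi\) vanishes at these points. Hence one of these forms vanishes on \(\mathcal{Z}\), which means that \(H^0(X,\mathcal{I}_{\mathcal{Z}}(1,0))\ne0\).

The \(j\)-th term of the Koszul resolution of \(\mathcal{I}_{\mathcal{Z}}\) is a sum of copies of \(\mathcal{O}(-jk,-j)\). Therefore
\[
 H^{j-1}\bigl(X,\mathcal{O}(1-jk,-j)\bigr)\ne0 \qquad\text{for some } j\in\{1,\dotsc,\dim E\}.
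\]
We use the K\"unneth formula and the cohomology of projective spaces \cite[III.5.1]{Hartshorne}. On the second factor of \(X\), the bundle \(\mathcal{O}(-j)\) can have cohomology only in degree \(\dim V-1\). So \(\mathcal{O}(1-jk)\) has cohomology on \(\mathbf{P}(\C^n)\) in degree \(j-\dim V\le d<n-1\). This forces \(j=\dim V\) and \(1-k\dim V\ge0\), contrary to our assumption. This proves (ii).
\end{proof}

\subsection{Operators with curved characteristic sets}\label{secExamples}

We first give criteria for condition (b) of definition~\ref{defNondegenerate}.

\begin{proposition}\label{propDivision}
Condition \textup{(b)} holds for a characteristic subspace \(\Pi\) in each of the following cases:
\begin{enumerate}[(i)]
\item \(k=2\) and \(\dim V=1\);
\item the rank of \(A(\xi)\) is constant on \(\Pi\setminus\{0\}\);
\item \(\Sigma\cap\Pi\) is an analytic submanifold with connected image in projective space and, at each of its points, \(\ker A(\xi)\) is a line \(\R v\) and \(A'(\eta)T(\xi)[v]\notin A(\xi)[V]\) for every \(\eta\in\Pi\) that is not tangent to \(\Sigma\cap\Pi\).
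\end{enumerate}
\end{proposition}

\begin{proof}
In case (i), \(K_\Pi=\Pi\) and we take \(M=0\).

In the other cases, the kernels form an analytic bundle over \(\Sigma\cap\Pi\), and every nonempty open subset of \(\Sigma\cap\Pi\) spans \(\Pi\). Each nonzero kernel vector thus lies on an arc that spans \(\Pi\). Hence \(P^\perp T(\xi)\) vanishes on \(\ker A(\xi)\), where \(P^\perp\) is the orthogonal projection onto \(K_\Pi^\perp\). In case (ii), we compose \(P^\perp T(\xi)\) with the Moore--Penrose inverse of \(A(\xi)\), which is smooth.

In case (iii), by a partition of unity it suffices to find \(M\) near a point \(\xi_0\in\Sigma\cap\Pi\). Write \(V=\R v_0\oplus V'\) with \(A(\xi_0)[v_0]=0\). Let \(v(\xi)\in v_0+V'\) be the smooth map such that \(b(\xi)=A(\xi)[v(\xi)]\) is orthogonal to \(A(\xi)[V']\). The map \(b\) vanishes on \(\Sigma\cap\Pi\) and its normal derivative is one-to-one. By Hadamard's lemma, \(P^\perp T(\xi)[v(\xi)]=M_0(\xi)[b(\xi)]\) for a smooth \(M_0\). We let \(M=M_0\) on \((A(\xi)[V'])^\perp\), and define \(M\) on \(A(\xi)[V']\) by \(MA[v']=P^\perp T[v']\).
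\end{proof}

As an example, let \(m\ge3\), let \(\Box_y\) be the wave operator on \(\R^m\), and let \(B(D_z)\) be any homogeneous first order operator on \(\R^2\) acting on \(\R^m\)-valued functions. For a scalar function \(u\) of \((y,z)\in\R^m\times\R^2\), set
\[
 A(D)u=\bigl(\Box_yu,\ B(D_z)\nabla_yu,\ \Delta_zu\bigr).
\]
Whatever \(B\) is, \(\Sigma\) is the light cone of \(\Pi=\R^m\times\{0\}\). The operator is essentially canceling, as one sees by taking \(\xi\) in \(\Pi\) and in \(\Pi^\perp\). Its reduced operator is \(B(D_z)\). By theorems~\ref{thmSet}, \ref{thmReduction} and~\ref{thmMain}, inequality \eqref{hardy} holds if and only if \(B(D_z)\) is elliptic and canceling. For \(m=4\), it holds when \(B(D_z)\) is the full derivative and fails when \(B(D_z)\) is the Cauchy--Riemann operator on \(\C^2\)-valued functions.

We end by checking that theorem~\ref{thmSet} does not extend to \(p=2\). Let \(A(D)\) be the operator \eqref{hankel}, with \(n\ge5\). Its characteristic set is the cone over the rational normal curve, and the differential of the symbol has rank \(n-2\) along \(\Sigma\). Therefore \(\abs{A(\xi)}\ge c\abs{\xi}\dist(\xi,\Sigma)\). Since \(\Sigma\) is a smooth cone of codimension at least three, every Schwartz function \(\theta\) satisfies
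\[
 \int_{\R^n}\frac{\abs{\theta(\xi)}^2}{\dist(\xi,\Sigma)^2}\dif\xi \le C\int_{\R^n}\Bigl(\abs{\nabla\theta(\xi)}^2+\frac{\abs{\theta(\xi)}^2}{\abs{\xi}^2}\Bigr)\dif\xi \le C'\int_{\R^n}\abs{\nabla\theta}^2.
\]
Both steps are the classical Hardy inequality; for the first one we flatten \(\Sigma\) locally in each dyadic annulus. By Plancherel's identity, for \(h\in C^\infty_c(\R^n;\R^n)\),
\[
 \Bigabs{\int_{\R^n}\nabla u\cdot h}\le C\norm{A(D)u}_{L^2}\,\norm{\widehat{h}/\dist(\cdot,\Sigma)}_{L^2}\le C'\norm{A(D)u}_{L^2}\,\norm{\abs{x}h}_{L^2}.
\]
By duality, this is \eqref{hardyp} with \(p=2\).

\end{document}
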